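# Connecting solutions of the Lorentz force equation without a potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a globally hyperbolic spacetime, two chronologically related events not joined by a light ray are known to be joined by a particle of any given charge-to-mass ratio, provided the electromagnetic field is exact. We remove this proviso. For an arbitrary 2-form, the connecting solutions in a timelike homotopy class, counted with sign, add up to the Euler characteristic of the class. In dimension at least four this is the only constraint on their number, and we obtain a necessary and sufficient condition for the existence of an electromagnetic barrier. For closed fields we give a finer existence criterion, which contains the exact case.

## 1. Introduction

The Avez–Seifert theorem [1, 2] provides a geodesic between any two causally related events of a globally hyperbolic spacetime. Its counterpart for charged particles is the following problem.

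> Given a globally hyperbolic spacetime $(M,g)$, a 2-form $F$, a ratio $Q=q/m$ and events $x_0$ and $x_1\in I^+(x_0)$, decide whether the Lorentz force equation
> $$D_s\frac{dx}{ds}=Q\,\hat F\Big[\frac{dx}{ds}\Big]\tag{1}$$
> has a timelike solution from $x_0$ to $x_1$.

Here $s$ is proper time, $g(v,\hat F[w])=F(v,w)$, and the signature is $(+-\dots-)$.

For $F=d\omega$, Minguzzi [3, 4] maximized the action $\int(ds+Q\omega)$ and obtained a solution whenever no null geodesic joins the two events. Caponio and Minguzzi [5] obtained one for small $|Q|$. The main theorem of Minguzzi and Sánchez [6] states that for exact fields neither restriction is needed. Recent applications to optimal transport [7] also assume a potential.

Exactness cannot simply be dropped, since [6] gives a closed, non-exact field for which no connecting solution exists. Yet the field of a magnetically charged black hole is not exact, and the 2-form $*F$ acting on a test monopole is not even closed where electric currents flow. Non-variational two-point problems have been studied in flat space by Bereanu and Mawhin [8], and for non-conjugate points of Riemannian manifolds by Gliklikh and Zykov [9]. We know of no general criterion for (1).

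We shall give one. Suppose that no null geodesic joins the events, and let $C$ be a timelike homotopy class of connecting curves, with Euler characteristic $\chi(C)$.

- For every $F$ and $Q$, the signed number of solutions in $C$ is $\chi(C)$ (Theorem 4.1).
- For closed $F$, nonvanishing of a twisted cohomology of $C$ suffices for existence. This condition always holds for exact $F$ (Theorem 4.4).
- If $\dim M\ge4$ and $Q\neq0$, some field has exactly $|\chi(C)|$ solutions in every class (Theorem 5.1).

Thus, in these dimensions, *$C$ contains a solution for every field if and only if $\chi(C)\ne0$.* This answers, for arbitrary 2-forms, the question raised in [4] of whether a field can screen a region from charged particles.

The broken geodesics we use come from Uhlenbeck [10], whose Morse theory covers the case $F=0$. The use of closed 1-forms for monopole fields is due to Novikov [11]. Theorem 5.1 is modelled on the cancellation arguments of Wecken and Whitney [12, 13]. Its difficulty is that a field depends on position only, so it cannot deflect one trajectory without deflecting all those that cross it.

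## 2. Basic definitions

All data are smooth, causal curves are future-directed, and $\dim M=n+1\ge2$. By [14] we may write $M=\mathbb R\times\Sigma$ and $g=\Lambda^2dt^2-h_t$, with Cauchy slices. Put $x_0=(0,y_0)$ and $x_1=(T,y_*)$. The *light cone* of $x_0$ is the union of the null geodesics issuing from it. Unless otherwise stated, $x_1\in I^+(x_0)$ lies off the light cone.

We parametrize causal curves as $x(t)=(t,y(t))$. The *momentum* of a timelike curve is $p=h_t(dy/ds,\cdot)\in T^*\Sigma$, and (1) is equivalent to
$$\dot y=\frac{\partial H}{\partial p},\qquad \dot p=-\frac{\partial H}{\partial y}+f,\qquad H=\Lambda\sqrt{1+|p|^2},\tag{2}$$
with $f=Q\,F(\dot x,\cdot)|_{T\Sigma}$.

Every piecewise smooth timelike curve satisfies (2) for some $f$, with jumps of $p$ at its corners. Its *impulse* is $\int|f|\,dt$ plus the sum of the norms of the jumps. Since $|\dot y|<\Lambda$ and $J^+(x_0)\cap\{t\le T\}$ is compact, the solutions of (1) issuing from $x_0$ have uniformly bounded impulse on $[0,T]$.

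**Lemma 2.1.** *Consider a sequence of timelike curves issuing from $x_0$, defined on a fixed bounded interval, with uniformly bounded impulse. If their momenta are unbounded, a subsequence converges uniformly to a null geodesic.*

*Proof.* The curves lie in a compact set. There Gronwall's inequality gives $\max(1+|p|)\le c\min(1+|p|)$ along each curve, with a uniform $c$. Pass to a subsequence with $r=\max|p|\to\infty$. Then $\pi=p/r$ is bounded and bounded away from zero. It satisfies (2) with Hamiltonian $\Lambda\sqrt{r^{-2}+|\pi|^2}$ and with impulse tending to zero. A further subsequence converges to a trajectory of the Hamiltonian $\Lambda|\pi|$, which is a null geodesic. ∎

The same estimate shows that solutions exist for all $t\ge0$. Hence the *shooting map* $E:T^*_{y_0}\Sigma\to\Sigma$, $p(0)\mapsto y(T)$, is defined.

Let $\Omega$ be the space of piecewise smooth timelike curves from $x_0$ to $x_1$, with the uniform topology. Its path components are the *timelike homotopy classes*. We recall the following facts from [10] and [15, §10.2].

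Take a sufficiently fine partition $0=t_0<\dots<t_{N+1}=T$. Causally related points of $J^+(x_0)\cap J^-(x_1)$ on consecutive slices are then joined by a unique causal geodesic, which lies in a convex neighbourhood. The set of chains
$$U=\{(y_1,\dots,y_N):\ x_0\ll(t_1,y_1)\ll\dots\ll(t_N,y_N)\ll x_1\}$$
is open and relatively compact in $\Sigma^N$. Evaluation at the times $t_i$ is a homotopy equivalence $\Omega\to U$, whose inverse sends a chain to its broken geodesic. So each class $C$ is open and closed in $\Omega$ and corresponds to a component $U_C$ of $U$.

By Lemma 2.1, the initial momenta of the connecting solutions in $C$ form a compact set. This set is open in $E^{-1}(y_*)$. We define $\deg(F,C)$ as the Brouwer degree of $E$ over $y_*$ on an isolating neighbourhood of it. Orientations at $y_0$ and $y_*$ are matched by transport along any curve of $C$.

A solution is *nondegenerate* if $dE$ is invertible there, and its *sign* is that of $\det dE$. When all solutions in $C$ are nondegenerate, $\deg(F,C)$ is the sum of their signs.

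## 3. Impulsive fields

Let $\ell_i$, $0\le i\le N$, be the proper length of the segment from $y_i$ to $y_{i+1}$, where $y_{N+1}=y_*$. Put $S=\sum\ell_i$. Write $p_i^-$ and $p_i^+$ for the momenta arriving at and leaving $y_i$. The first variation formula gives $\partial S/\partial y_i=p_i^+-p_i^-$.

The segments lie in convex neighbourhoods, which yields the *twist property*: for fixed $y_i$, the maps $y_{i\pm1}\mapsto p_i^\pm$ are injective local diffeomorphisms.

Let $K=(K_1,\dots,K_N)$ be compactly supported 1-forms on $\Sigma$. Consider a particle that falls freely, except that its momentum jumps by $K_i(y)$ at time $t_i$. This is the motion in the singular field $Q^{-1}\sum\delta(t-t_i)\,dt\wedge K_i$. The shooting map and the degree are defined as before. The connecting trajectories are the zeros of the 1-form $\alpha$ on $U$ with components
$$\alpha_i=K_i(y_i)-p_i^++p_i^-.\tag{3}$$
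Note that $\alpha_i$ depends only on $y_{i-1},y_i,y_{i+1}$.

**Lemma 3.1.** *At a zero of $\alpha$, $\det dE$ is a positive multiple of $\det(\partial\alpha/\partial y)$.*

*Proof.* Let $y_{N+1}$ vary too, and use charts oriented coherently along the curve. The matrices $B_i=\partial p_i^+/\partial y_{i+1}$ have positive determinant, because the segments have no conjugate points.

The Jacobian of $(y_1,\dots,y_{N+1})\mapsto(p_0^+,\alpha)$ is block triangular, with diagonal $B_0,-B_1,\dots,-B_N$. The Jacobian determinant of $(y_1,\dots,y_{N+1})\mapsto(y_{N+1},\alpha)$ is $(-1)^{Nn}\det(\partial\alpha/\partial y)$. Dividing the second determinant by the first gives
$$\det dE=\frac{\det(\partial\alpha/\partial y)}{\prod_i\det B_i}.\qquad∎$$

To control the boundary of $U$, put $V_\varepsilon=-\sum(\ell_i+\varepsilon\log\ell_i)$. In particular $V_0=-S$.

**Lemma 3.2.** *For every $R$, the points of $U$ at which $|dV_\varepsilon|\le R$ for some $\varepsilon\in[0,1]$ form a compact set.*

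*Proof.* Otherwise a sequence of such points converges to a causal chain with a null segment. We have
$$\partial V_\varepsilon/\partial y_i=m_{i-1}p_i^--m_ip_i^+,\qquad m_i=1+\varepsilon/\ell_i\ge1.$$
The $i$-th segment has a null limit if and only if $m_i|p|\to\infty$ at one, and then both, of its ends. Since $dV_\varepsilon$ stays bounded, this divergence passes to the adjacent segments, with the same limiting direction at each common vertex. The limit chain is therefore an unbroken null geodesic from $x_0$ to $x_1$, a contradiction. ∎

For $\varepsilon>0$ the function $V_\varepsilon$ is proper and bounded below, and its critical set is compact. Hence there are finitely many classes. For large $c$, $U_C$ deformation retracts onto the compact manifold with boundary
$$W=U_C\cap\{V_\varepsilon\le c\}.$$
In particular $\chi(C)=\chi(W)$ is defined.

**Lemma 3.3.** *For every $K$, the total index of $\alpha$ on $U_C$ is $\chi(C)$.*

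*Proof.* By Lemma 3.2, the zeros of the homotopy $(1-\tau)\sum K_i+dV_\tau$, $0\le\tau\le1$, stay in a compact set. It joins $\alpha$ to $dV_1$. The gradient of $V_1$ points outward along $\partial W$, so the Poincaré–Hopf theorem [16] applies. ∎

## 4. A topological interpretation for the number of solutions

**Theorem 4.1.** *Let $(M,g)$ be globally hyperbolic and let $x_1\in I^+(x_0)$ lie off the light cone of $x_0$. For every 2-form $F$, every $Q\in\mathbb R$ and every timelike homotopy class $C$,*
$$\deg(F,C)=\chi(C).$$
*In particular $C$ contains a solution of (1) if $\chi(C)\neq0$. It contains at least $|\chi(C)|$ solutions if they are all nondegenerate.*

*Proof.* By Sard's theorem, choose $K$ so that $\alpha$ has nondegenerate zeros. Deform $F$ linearly to zero, and then deform the zero field linearly to the impulsive field $K$. Impulses remain bounded. By Lemma 2.1, the initial momenta of the connecting trajectories remain bounded too. Classes are open and closed, so the degree in $C$ is constant. At the end of the deformation it equals $\chi(C)$, by Lemmas 3.1 and 3.3. ∎

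The sum of these numbers can be read off from light signals. The next statement is a form of Uhlenbeck's Morse relations [10]; see [17] for such counts in gravitational lensing. The *parity* of a light ray $\lambda\mapsto\exp_{x_0}(\lambda v)$, $0\le\lambda\le1$, is the sign of $\det d\exp_{x_0}$ at $v$, with orientations transported along the ray. A ray without conjugate points has parity $+1$.

**Proposition 4.2.** *Let $o(t)$ be an inextendible timelike curve that passes through $x_1$ and misses $x_0$. Suppose that no light ray from $x_0$ reaches $o$ at a conjugate point for $t\le T$. Then finitely many rays reach $o$ by time $T$. If $x_1$ is off the light cone, the sum of their parities is $\sum_C\chi(C)$.*

*Proof.* Consider the total degree over $o(t)$ of the geodesic shooting map at time $t$. It vanishes for small $t>0$. By Lemma 2.1 it is locally constant while $o(t)$ is off the light cone.

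Let $\exp_{x_0}v=o(t')$ with $v$ null, and invert $\exp_{x_0}$ near $v$. By the Gauss lemma, the preimage of $o(t)$ crosses the null cone transversally at $t'$, from spacelike to timelike. Such vectors $v$ are therefore isolated, and by compactness they are finite in number.

Each of them creates one timelike geodesic, whose sign is the parity of the ray. By Lemma 2.1 no other geodesic enters or escapes at infinite momentum. Theorem 4.1 now gives the formula. ∎

In the following corollary $x_1$ is allowed to lie on the light cone.

**Corollary 4.3.** *Let $x_1\in I^+(x_0)$, and suppose that no null geodesic from $x_0$ has a conjugate point in $J^-(x_1)$. Then (1) has a connecting solution for every 2-form $F$ and every $Q$.*

*Proof.* Choose $o$ as above. It enters $I^+(x_0)$ at a point reached by a light ray, and all parities are $+1$. So there are times $\tau_\nu\uparrow T$ and solutions $\gamma_\nu$ from $x_0$ to $o(\tau_\nu)$. If their momenta are bounded, a limit of them is the required solution.

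Otherwise a subsequence converges to a null geodesic $\exp_{x_0}(\lambda v)$ ending at $x_1$. This geodesic has no conjugate points, so $\exp_{x_0}$ is a diffeomorphism near the segment $[0,1]v$. For large $\nu$, the timelike curve formed by $\gamma_\nu$ and $o|_{[\tau_\nu,T]}$ then lifts to a curve from $0$ to $v$. Such a lift stays inside the timelike cone [18, Lemma 5.33], which is impossible since $v$ is null. ∎

The corollary covers de Sitter spacetime and the Robertson–Walker spacetimes with simply connected flat or hyperbolic slices. The Minkowski case belongs to the theory of [8].

More can be said when $dF=0$. A loop in $C$ sweeps out a 2-sphere in $M$, and the flux of $F$ through it defines a class $\xi\in H^1(C;\mathbb R)$. Let $H^*(C;\lambda\xi)$ be the cohomology with coefficients in the flat real line bundle of holonomy $e^{\lambda\xi}$.

**Theorem 4.4.** *In the setting of Theorem 4.1, let $F$ be closed, and suppose that $H^*(C;\lambda\xi)\ne0$ for all $\lambda\in\mathbb R$. Then $C$ contains a solution of (1) for every $Q$.*

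The hypothesis holds if $\chi(C)\neq0$, and also if $\xi=0$. Thus the theorem contains the existence result of [3, 4].

*Proof.* A tangent vector $\delta y$ to $U$ induces a variation field $J$ along the broken geodesic. Put
$$\theta(\delta y)=Q\int_0^TF(\dot x,J)\,dt.$$
By Stokes' theorem $\theta$ is closed, and it represents $\pm Q\xi$ on $U_C$.

Let $\delta$ be the mesh of the partition. In charts, the linearized equation of $t$-parametrized causal geodesics has uniformly bounded coefficients. Hence $J$ is the piecewise linear interpolation of the $\delta y_i$, up to a relative error $O(\delta)$. In particular $|\theta_i|\le c\,(t_{i+1}-t_{i-1})$.

We first show that $\beta=dV_\varepsilon+\theta$ has a zero in $U_C$ for $0<\varepsilon\le1$. By Lemma 3.2, we can choose $W$ so that $|dV_\varepsilon|>|\theta|$ on $\partial W$. Suppose that $\beta$ has no zero in $W$. The vector field $X=-\beta^\sharp$ points inward along $\partial W$, and $\beta(X)\le-c_0<0$. Let $\phi_\tau$ be its flow. By Cartan's formula, the operators
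$$\eta\mapsto\exp\Big(\lambda\int_0^\tau\beta(X)\circ\phi_u\,du\Big)\,\phi_\tau^*\eta$$
induce the identity on the cohomology of $d+\lambda\beta\wedge$. For large $\lambda$ they tend uniformly to zero as $\tau\to\infty$. All periods of twisted closed forms then vanish, so this cohomology is zero, contrary to the hypothesis.

By Lemma 3.2 we may let $\varepsilon\to0$. This gives a broken geodesic in $C$ with jumps $p_i^+-p_i^-=\theta_i$.

Now let $\delta\to0$. The impulses are bounded, so the momenta are bounded by Lemma 2.1. In charts, the jumps within any time interval add up to the integral of $QF(\dot x,\cdot)$ over it, with error $O(\delta)$. Hence a subsequence of $(y,p)$ converges uniformly to a solution of (2). This solution is timelike, and it lies in $C$ because $C$ is closed in $\Omega$. ∎

## 5. A complete answer for arbitrary fields

We now show that Theorem 4.1 is optimal for every spacetime of dimension at least four and every pair of events to which it applies.

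**Theorem 5.1.** *Let $(M,g)$ be globally hyperbolic with $\dim M\ge4$. Let $x_1\in I^+(x_0)$ lie off the light cone of $x_0$, and let $Q\ne0$. There is a smooth compactly supported 2-form $F$ such that every timelike homotopy class $C$ contains exactly $|\chi(C)|$ solutions of (1), all nondegenerate.*

Call $K$ *admissible* if the zeros of $\alpha$ are nondegenerate and no two of them share a vertex on any slice $t=t_i$, $1\le i\le N$. By Lemma 3.2 the zeros are then finite in number. A $C^1$-small perturbation of $K$ only displaces them slightly, preserving admissibility, signs and components. We identify the zeros before and after such a perturbation.

**Lemma 5.2.** *Let $n\ge3$ and let $K$ be admissible. Let $z,z'$ be zeros of opposite sign in the same component of $U$. Then there is an admissible $K'$ whose zeros are those of $K$ other than $z$ and $z'$.*

*Proof.* We modify $K_1,\dots,K_N$ in turn. Put
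$$Z_i=\{y\in U:\alpha_j(y)=0\text{ for }j\ne i\},\qquad A_i=\{-\alpha_i(y):y\in Z_i\}\subset T^*\Sigma.$$
If a 1-form $k$ is added to $K_i$, the new zeros are the points $y\in Z_i$ with $k(y_i)=-\alpha_i(y)$. They thus come from the intersections of the graph of $k$ with $A_i$. By Lemma 3.2 the map $-\alpha_i:Z_i\to T^*\Sigma$ is proper. In particular $A_i$ is closed.

Define
$$\Delta_i=\det(\partial\alpha_j/\partial y_l)_{j,l\le i},\qquad P_i=\{\alpha_1=\dots=\alpha_i=0,\ \Delta_i\ne0\},$$
with $\Delta_0=1$ and $P_0=U$. On $P_i$ the sign of $\Delta_i$ is independent of the charts, since $\Delta_i$ is the determinant of a bilinear form. By the implicit function theorem, $y_{i+1},\dots,y_N$ are local coordinates on $P_i$, and $y_1,\dots,y_i$ are locally functions of $y_{i+1}$ alone.

We shall arrange successively, for $i=0,\dots,N-1$ and without changing the zeros, that

$(*_i)$ $\quad z$ and $z'$ are joined by a path in $P_i$.

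Property $(*_0)$ is our hypothesis. Each $(*_i)$ is stable under small perturbations of $K$, again by the implicit function theorem.

Assume $(*_{i-1})$, and make two small perturbations. First add a small multiple of the identity to the derivatives of the $K_j$ at the vertices of the zeros, so that all principal minors of $\partial\alpha/\partial y$ are nonzero there. Then use Sard's theorem to make $Z_i$ a manifold of dimension $n$. From this point of the stage on we change only $K_i$, which affects neither $Z_i$ nor $P_{i-1}$.

Steps 1–3 treat $i<N$, and Step 4 treats $i=N$.

*Step 1: matching the signs of $\Delta_i$.* Near $z'$, the set $Z_i$ is a graph over $y_i$. On this sheet $\alpha_i$ is a 1-form $b(y_i)$ with a nondegenerate zero at $z_i'$. Its derivative there is $X-Y$, where
$$X=\frac{\partial\alpha_i}{\partial y_i}+\frac{\partial\alpha_i}{\partial y_{i-1}}\frac{\partial y_{i-1}}{\partial y_i},\qquad Y=\frac{\partial\alpha_i}{\partial y_{i+1}}\,(\mathcal T^{-1})_{11}\,\frac{\partial\alpha_{i+1}}{\partial y_i}.$$
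Here $\mathcal T=(\partial\alpha_j/\partial y_l)_{j,l>i}$, the subscript $11$ denotes the first $n\times n$ block, and the second term of $X$ is absent if $i=1$.

Schur's formula gives $\det X=\Delta_i/\Delta_{i-1}$. The matrix $Y$ does not depend on $K_i$. It is invertible, by the twist property and the nonvanishing of the principal minors.

Let $\tilde X=Y\operatorname{diag}(e_1,e_2,2,\dots,2)$, with $e_1\in\{-1,\frac12\}$ and $e_2\in\{\frac12,2\}$. The choice of $e_1$ fixes the sign of $\det\tilde X$. Independently, the choice of $e_2$ fixes the sign of $\det(\tilde X-Y)$. We can therefore prescribe the first sign while requiring
$$G_0=(\tilde X-Y)(X-Y)^{-1}\in GL^+(n).$$

Choose a smooth $G:\mathbb R^n\to GL^+(n)$ with $G(0)=G_0$ and $G=I$ outside the unit ball. In a chart centred at $z_i'$, add to $K_i$ the form
$$k(u)=(G(u/r)-I)\,b(u).$$
This replaces $b$ by $Gb$, which has the same zero with the same sign. It also replaces $X$ by $\tilde X$.

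The rest of $Z_i$ has closed image in $T^*\Sigma$. By admissibility, that image misses the zero covector at $z_i'$. Since $k=O(r)$ is supported in a ball of radius $r$, no zero is created for small $r$.

We may thus assume that $\Delta_i(z)$ and $\Delta_i(z')$ have the same sign. As $\Delta_{i-1}$ has constant sign along paths in $P_{i-1}$, the sign of $\det X$ is also the same at $z$ and $z'$.

*Step 2: choosing the path.* Take a smooth path $y(s)$, $0\le s\le1$, from $z$ to $z'$ in $P_{i-1}$, with the following properties:

- it lies in $P_i$ for $s$ near $0$ and $1$;
- $\Gamma(s)=y_i(s)$ is an embedded arc whose interior avoids the $i$-th vertices of all zeros;
- $y_{i+1}'(s)\ne0$ for all $s$.

Near the ends this is possible because there, on $P_i$, the vertex $y_i$ is a locally invertible function of $y_{i+1}$. Elsewhere it follows from general position, since $n\geq3$ and $y_i,\dots,y_N$ are local coordinates on $P_{i-1}$.

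Use coordinates $(s,w)$ around $\Gamma=\{w=0\}$, and set $\kappa(s)=-\alpha_i(y(s))$. This covector has compact support in $(0,1)$. By the twist property, any small change of $(\Gamma,\kappa)$ that fixes the ends is realized by a small change of the path, obtained by solving for $y_{i+1}$. We make two such changes.

First, keeping $\kappa$ fixed, make $\Gamma|_{(0,1)}$ transverse to the projection $Z_i\to\Sigma$. To do so, add to $\Gamma$ a small generic vector multiplied by a function that is positive on $(0,1)$ and flat at the ends. The part of $A_i$ over the interior of $\Gamma$ is then the image of a 1-manifold.

Second, take $\varphi\ge0$ with compact support in $(0,1)$ and positive on $\operatorname{supp}\kappa$. Replace $\kappa$ by $\kappa+\varphi v$, with $v\in\mathbb R^n$ small. Suppose that $\lambda(\kappa+\varphi v)(s)=a\in A_i$, with $0<\lambda\le1$ and $\varphi(s)>0$. Then
$$v=\frac{a/\lambda-\kappa(s)}{\varphi(s)}.$$
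These vectors form the smooth image of a 2-manifold, which has measure zero because $n\ge3$. Choose $v$ outside this set. The zero covector is not in $A_i$ over the interior of $\Gamma$, so the new $\kappa$ satisfies
$$\lambda\kappa(s)\notin A_i\qquad(0\le\lambda\le1,\ 0<s<1).\tag{4}$$

*Step 3: the new field.* Extend $\kappa$ by $\tilde\kappa(s,w)=\kappa(s)+D(s)w$, where the matrix $D(s)$ vanishes near the ends. If $K_i$ is replaced by $K_i+\tilde\kappa$, then $\alpha_i=0$ along the whole path.

Consider the new matrix $X(s)$ along the path. Differentiating $\alpha_i(y(s))=0$ shows that its first column is
$$-\frac{\partial\alpha_i}{\partial y_{i+1}}\,y_{i+1}'(s)\ne0.$$
Its other columns can be prescribed freely through $D(s)$. The matrices with a given nonzero first column and a given sign of the determinant form a connected set. By Step 1, we can therefore choose $D$ so that $X(s)$ is invertible for all $s$.

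Now add to $K_i$ the form $k=\rho(w)\tilde\kappa$, where $0\le\rho\le1$ equals $1$ near $w=0$ and has small support. The form $\tilde\kappa$ vanishes for $s$ outside a compact subinterval of $(0,1)$. By (4) and the closedness of $A_i$, the graph of $k$ misses $A_i$ over $\operatorname{supp}k$. So the zeros are unchanged, and the path now lies in $P_i$. This proves $(*_i)$.

*Step 4: cancellation.* By $(*_{N-1})$, choose a path from $z$ to $z'$ in $P_{N-1}$, which is an open subset of $Z_N$. As in Step 2, we can take $\Gamma=y_N(s)$ to be embedded, with its interior transverse to $Z_N\to\Sigma$ and avoiding the $N$-th vertices of all zeros.

The path extends to a section $\sigma$ of $Z_N\to\Sigma$ over a neighbourhood $O$ of $\Gamma$, with open image. After shrinking $O$, the 1-form $b=\alpha_N\circ\sigma$ vanishes only at the two ends of $\Gamma$. Its indices there are opposite, because $\det db=\Delta_N/\Delta_{N-1}$.

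Let $A'$ be the image of $Z_N\setminus\sigma(O)$ under $-\alpha_N$. It is closed. The map $-\alpha_N$ is injective on $Z_N$, since $y_N$ and $\alpha_N$ determine $y_{N-1},y_{N-2},\dots$ successively by the twist property. Hence $A'$ misses the graph of $-b$.

We claim that, after a small change of $K_N$,
$$-\lambda\,b(\Gamma(s))\notin A'\qquad(0\le\lambda\le1,\ 0\le s\le1).\tag{5}$$
This already holds near the ends, where $b$ is small. Take $\varphi\geq0$ with compact support in $(0,1)$, positive wherever (5) fails. Add to $K_N$ a small form that equals $\varphi v$ along $\Gamma$ and is supported near $\Gamma(\operatorname{supp}\varphi)$. This creates no zero.

In terms of the old $b$ and $A'$, condition (5) now requires $(1-\lambda)\varphi v-\lambda b\notin A'$. This is true when $\lambda=1$ or $\varphi=0$. In the remaining cases it excludes only a two-parameter family of vectors $v$, as in Step 2. The claim follows.

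Choose a closed ball $\mathcal B\subset O$ with $\Gamma$ in its interior. By (5), we can take it so thin that the segments from $0$ to $-b(u)$, $u\in\mathcal B$, stay at distance greater than some $\delta_0>0$ from $A'$ in the fibres.

The indices of $b$ cancel. By Hopf's degree theorem [16], there is a nowhere vanishing 1-form $\tilde b$ on $\mathcal B$ equal to $b$ near $\partial\mathcal B$. Choose a smooth $\mu:\mathcal B\to(0,1]$, equal to $1$ near $\partial\mathcal B$, with $|\mu\tilde b|<\delta_0$ wherever $\tilde b\ne b$. Add to $K_N$ the form
$$k=\mu\tilde b-b,$$
extended by zero.

On $\sigma(\mathcal B)$ the new $\alpha_N$ is $\mu\tilde b\ne0$, so $z$ and $z'$ have disappeared. At each point of $\mathcal B$, the covector $k$ either lies on the segment from $0$ to $-b$ or is within $\delta_0$ of $-b$. So its graph misses $A'$, and no zero is created. The other zeros have their last vertex outside $\mathcal B$ and are unaffected. ∎

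*Proof of Theorem 5.1.* We first find an admissible $K$. Take $K_2=\dots=K_N=0$. The twist property makes $(\alpha_2,\dots,\alpha_N)$ a submersion. By Sard's theorem, a generic $K_1$ therefore gives nondegenerate zeros.

The finitely many corresponding trajectories are at distinct points at time $t_1$. Afterwards they are distinct geodesics, so they meet only finitely often. Moving $t_2,\dots,t_N$ slightly makes $K$ admissible. It does not change the trajectories, and by Lemma 3.1 it preserves their nondegeneracy.

Apply Lemma 5.2 until the zeros in each component all have the same sign. By Lemma 3.3, exactly $|\chi(C)|$ remain in $U_C$.

It remains to smooth the field. Let $\psi_\varepsilon\ge0$ be smooth, supported in $[0,\varepsilon]$, and of integral one. Put
$$F_\varepsilon=Q^{-1}\sum_i\psi_\varepsilon(t-t_i)\,dt\wedge K_i.$$
In (2) this gives $f=\sum_i\psi_\varepsilon(t-t_i)K_i(y)$. During the $i$-th pulse, use the variables $y$ and
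$$p-\Big(\int_0^{t-t_i}\psi_\varepsilon\Big)K_i(y).$$
They satisfy a system whose right-hand side is locally bounded in $C^1$ with respect to these variables, uniformly in $t$ and $\varepsilon$. The flow across the pulse thus converges locally in $C^1$ to the jump by $K_i$. Consequently the shooting maps converge locally in $C^1$.

The impulses are bounded uniformly in $\varepsilon$. By Lemma 2.1, the initial momenta of all connecting solutions lie in a fixed ball. For small $\varepsilon$ these solutions are therefore nondegenerate and correspond bijectively, class by class, to the zeros of $\alpha$. ∎

Call $F$ a *barrier* for $x_1$ if some neighbourhood of $x_1$ is entered by no solution of (1) issuing from $x_0$. The following criterion applies to every chronologically related pair.

**Corollary 5.3.** *Let $\dim M\ge4$, $Q\ne0$ and $x_1\in I^+(x_0)$. A barrier for $x_1$ exists if and only if $x_1$ lies off the light cone of $x_0$ and every timelike homotopy class has Euler characteristic zero.*

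*Proof.* If $x_1$ lies on a light ray from $x_0$, the proof of Lemma 2.1 shows that energetic particles approximate that ray, whatever $F$ is. Off the light cone, the condition is necessary by Theorem 4.1.

Conversely, take $F$ from Theorem 5.1. If solutions passed arbitrarily close to $x_1$, Lemma 2.1 would give a solution or a null geodesic through $x_1$. Neither exists. ∎

### 5.1 Physical meaning of Theorem 5.1

Whether a barrier exists depends only on the conformal structure. Two examples show that it is governed by gravitational lensing.

**Black holes.** The exterior $r>r_+$ of a Schwarzschild or Reissner–Nordström black hole is conformal to $dt^2-h$, where
$$h=\Lambda^{-4}dr^2+r^2\Lambda^{-2}g_{S^2},\qquad\Lambda^2=(1-r_+/r)(1-r_-/r).$$
Let $y_0$ and $y_*$ have angular separation $\vartheta\in(0,\pi)$. The $h$-geodesics between them lie in one equatorial surface. That surface is complete, with curvature $\Lambda^3\Lambda''$ (compare [19]). The curvature is nonpositive, since $\Lambda$ is a geometric mean of concave functions.

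By the Cartan–Hadamard theorem there is exactly one geodesic for each swept angle $\vartheta,\ 2\pi-\vartheta,\ 2\pi+\vartheta,\dots$ By the first variation formula their lengths $L_0<L_1<\dots$ increase. Conjugate points are simple and occur at swept angles that are multiples of $\pi$. So the geodesic of length $L_j$ has index $j$.

Let $L_j<T<L_{j+1}$. Each class contains a maximum of $S$, obtained by Lemma 3.2 as a limit of minima of $V_\varepsilon$. A maximum has index zero, so there is a single class. Theorem 4.1, applied to $dt^2-h$ with $F=0$, gives
$$\chi=1-1+\dots+(-1)^j.$$

Suppose then that a flash is emitted at $x_0$. If an observer at rest at $y_*$ has seen it an odd number of times, particles of every charge-to-mass ratio can reach that observer in every field. This includes the monopole field of a magnetically charged hole. If the observer has seen it a positive even number of times, a barrier exists.

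**Weak lenses.** Minkowski spacetime admits no barrier, by Corollary 4.3, but this property is unstable. On $\mathbb R\times\mathbb R^3$ take
$$g=dt^2-(1+\varepsilon\varphi)^2|dy|^2,$$
where $\varepsilon>0$ is arbitrary and $\varphi\ge0$ is a nonzero radial function supported in the unit ball. Let $y_0=(-L,0,0)$ and $y_*=(L,0,0)$.

The axis between these points has length $2L+c\varepsilon$ with $c>0$. For large $L$ this exceeds the length $2\sqrt{L^2+4}$ of the detour through $(0,2,0)$. By Sard's theorem, choose $T$ between these two numbers and different from the length of every spatial geodesic joining the points.

Rotations about the axis then act on $U$ without fixed points and preserve $V_1$. Their generator is a nowhere vanishing vector field on each $W$, tangent to the boundary. Hence $\chi(C)=0$ for every class, and a barrier exists.

## 6. Conclusions

Off the light cone, the Euler characteristic of a timelike homotopy class counts the connecting solutions of the Lorentz force equation, with sign, for every field. In dimension at least four it is the only obstruction to removing them. This characterizes the events that can be screened from charged particles.

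The fields built in Theorem 5.1 are in general not closed. When all Euler characteristics vanish, Theorem 4.4 shows that they cannot be exact. We have not determined whether the condition of Theorem 4.4 is necessary for existence among closed fields with a given flux class. Nor have we determined whether Theorem 5.1 holds in dimension three, where the general position arguments fail.

## References

[1] A. Avez, Ann. Inst. Fourier **13** (1963) 105–190.

[2] H.-J. Seifert, Z. Naturforsch. **22a** (1967) 1356–1360.

[3] E. Minguzzi, *On the existence of maximizing curves for the charged-particle action*, arXiv:gr-qc/0303111.

[4] E. Minguzzi, *Maximizing curves for the charged-particle action in globally hyperbolic spacetimes*, arXiv:gr-qc/0412074.

[5] E. Caponio, E. Minguzzi, *Solutions to the Lorentz force equation with fixed charge-to-mass ratio in globally hyperbolic spacetimes*, arXiv:gr-qc/0211100.

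[6] E. Minguzzi, M. Sánchez, *Connecting solutions of the Lorentz force equation do exist*, Commun. Math. Phys. **264** (2006) 349–370.

[7] R. Assouline, D. Manini, *$L^1$ localization for extended-real-valued Lagrangians and the electromagnetic Monge problem*, arXiv:2611.37769.

[8] C. Bereanu, J. Mawhin, J. Fixed Point Theory Appl. **4** (2008) 57–75; J. Math. Anal. Appl. **352** (2009) 218–233.

[9] Yu. E. Gliklikh, P. S. Zykov, Abstr. Appl. Anal. (2006), Article ID 30395.

[10] K. Uhlenbeck, *A Morse theory for geodesics on a Lorentz manifold*, Topology **14** (1975) 69–90.

[11] S. P. Novikov, *The Hamiltonian formalism and a many-valued analogue of Morse theory*, Russian Math. Surveys **37**:5 (1982) 1–56.

[12] F. Wecken, *Fixpunktklassen III*, Math. Ann. **118** (1942) 544–577.

[13] H. Whitney, Ann. of Math. **45** (1944) 220–246.

[14] A. N. Bernal, M. Sánchez, Commun. Math. Phys. **257** (2005) 43–50.

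[15] J. K. Beem, P. E. Ehrlich, K. L. Easley, *Global Lorentzian Geometry*, 2nd ed., Marcel Dekker, 1996.

[16] J. Milnor, *Topology from the Differentiable Viewpoint*, University Press of Virginia, 1965.

[17] R. H. McKenzie, J. Math. Phys. **26** (1985) 1592–1596.

[18] B. O'Neill, *Semi-Riemannian Geometry*, Academic Press, 1983.

[19] G. W. Gibbons, M. C. Werner, *Applications of the Gauss–Bonnet theorem to gravitational lensing*, arXiv:0807.0854.
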